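\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\NN}{{\mathbb N}}
\DeclareMathOperator{\age}{Age}
\DeclareMathOperator{\fac}{Fac}

\title[Minimal prime ages and partition refinement]{Minimal prime ages of graphs and partition refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the hereditary classes of finite graphs which are minimal, under inclusion, among those with infinitely many prime members. Oudrar, Pouzet and Zaguia showed that they are the ages of the graphs coded by uniformly recurrent $0$-$1$ words, together with eleven further ages.

We give a short proof of this characterization which assumes only the finite Ramsey theorem and K\"onig's lemma. In particular we do not assume the theorem of Chudnovsky, Kim, Oum and Seymour on unavoidable prime graphs, on which the original proof rests. We obtain it from a single application of Ramsey's theorem, by refining a partition of the vertex set until it is discrete.
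\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

This paper is about the border between the hereditary classes of finite graphs with finitely many prime members and the other ones. A hereditary class is \emph{minimal prime} if it has infinitely many prime members and none of its proper hereditary subclasses does. The main theorem of Oudrar, Pouzet and Zaguia \cite[Subsection 5.4]{opz} lists these classes: there is a set $\mathcal L$ of eleven exceptional ages, and the rest are the ages of the graphs $G_\mu$ coded by uniformly recurrent words $\mu$. Our purpose is to give a short and complete proof of this result (Theorem~\ref{thm:main}).

The proof in \cite{opz} has three parts. For the minimality of the eleven ages it refers to a chapter of Oudrar's thesis \cite{oudrar}. The minimality of the age of $G_\mu$ is derived from a classification of the modules of these graphs and a compactness theorem of Ille. The hardest point, that the list is complete, comes from the theorem of Chudnovsky, Kim, Oum and Seymour \cite{ckos} on unavoidable induced subgraphs of large prime graphs. These authors first use Ramsey's theorem twice to find a regular configuration, which need not be prime, and then enlarge it to a prime one. When the configuration is an induced matching, this takes an induction along chains, with a ten-colour Ramsey argument at each step \cite[Section 4]{ckos}. Malliaris and Terry \cite{mt} improved the bounds, keeping this induction, and also gave an infinitary version.

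Our main simplification is to find the configuration \emph{together with a vertex which separates its two sides}. We isolate one vertex of a prime graph and repeatedly split each class of the resulting partition according to the neighbourhoods outside that class. If this takes many rounds, the graph has a long chain. If it takes few, then at some round a class $X$ has many different neighbourhoods in another class $Y$, and this gives a regular configuration with one side in $X$ and the other in $Y$. The vertex we want is the one which earlier parted $X$ from $Y$. An induced matching thus arrives as a subdivided star, and no induction is needed to enlarge it. The minimality statements are then proved directly, without classifying modules. We also show briefly that the list has no repetitions beyond the obvious ones, so that it has $2^{\aleph_0}$ members (Theorem~\ref{thm:distinct}). For this purpose one paragraph replaces the study of embeddings in \cite[Sections 8 and 9]{opz}.

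The theorems are not new, and neither are several of the tools. The refinement is the standard procedure for computing the maximal modules which avoid a given vertex \cite{egms,hp}; our contribution is its use in this Ramsey problem. Chains come from \cite{ckos} and correspond to the proper pin sequences of \cite{bhv}. Their existence in prime graphs is \cite[Proposition 2.1]{ckos}, see also \cite{bmv}; here it falls out of the refinement. Lemma~\ref{lem:ladder} is a form of a result of Ding, Oporowski, Oxley and Vertigan \cite{doov}, proved by the halving argument of \cite[Proposition 3.1]{ckos}. Lemma~\ref{lem:split} and its proof are essentially \cite[Proposition 5.1]{ckos}. The graphs $G_\mu$ go back to Sobrani (see \cite{opz}), and chains are also coded by words in \cite{bcjo}. The passage from long chains to a uniformly recurrent word follows \cite{opz}.

\section{Organisation of the paper}

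Section~\ref{sec:pre} fixes the terminology and contains three elementary lemmas. In Section~\ref{sec:results} we define the graphs of the list, state three theorems about them and deduce the characterization. The theorem on unavoidable graphs is proved in Section~\ref{sec:unavoidable}, and the two minimality theorems in Section~\ref{sec:minimal}. Section~\ref{sec:distinct}, which the characterization does not need, shows that the ages in the list are distinct.

\section{Prerequisites}\label{sec:pre}

\subsection{Graphs, ages and modules}
Graphs are simple and undirected, and $\overline G$ is the complement of $G$. A graph \emph{embeds} in $G$ if it is isomorphic to an induced subgraph of $G$. Members of classes are considered up to isomorphism. A class is \emph{hereditary} if it is closed under induced subgraphs, and the \emph{age} $\age(G)$ is the class of finite graphs which embed in $G$.

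For distinct vertices $x,y$ we set $e(x,y):=1$ if they are adjacent and $e(x,y):=0$ if not. A third vertex $z$ \emph{separates} $x$ from $y$ if $e(z,x)\neq e(z,y)$. A \emph{module} is a set of vertices which contains every vertex separating two of its elements. A graph is \emph{prime} if every module with at least two elements is the whole vertex set. These notions are invariant under complementation. A prime graph with at least three vertices is connected, and so is its complement.

We will use the following evident criterion.
\begin{quote}
$(*)$ A hereditary class with infinitely many prime members is minimal prime if each of its members embeds in all its sufficiently large prime members.
\end{quote}
Call a vertex a \emph{support} if it is the only neighbour of some vertex.

\begin{lemma}\label{lem:support}
In a connected graph, a module $M$ which has at least two elements and contains a support is the whole vertex set.
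\end{lemma}

\begin{proof}
Let $q\in M$ be the only neighbour of $p$. Then $p\in M$, since otherwise $p$ separates $q$ from another element of $M$. A vertex outside $M$ is not adjacent to $p$, hence has no neighbour in $M$. By connectedness there is no such vertex.
\end{proof}

\subsection{Words}
Words are over $\{0,1\}$, and are either finite or of the form $\mu=\mu_1\mu_2\ldots$. A \emph{factor} is a finite block of consecutive letters, and $\fac(\mu)$ is the set of factors of $\mu$. An infinite word is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors. The next fact is classical.

\begin{lemma}\label{lem:word}
If $W$ is an infinite set of finite words closed under factors, then $\fac(\mu)\subseteq W$ for some uniformly recurrent word $\mu$.
\end{lemma}

\begin{proof}
List all finite words as $u_1,u_2,\ldots$ and set $W_0:=W$. If infinitely many members of $W_{i-1}$ avoid the factor $u_i$, let $W_i$ consist of these members; otherwise set $W_i:=W_{i-1}$. Each $W_i$ is closed under factors and has words of every length. As there are finitely many words of each length, the same holds for $U:=\bigcap_i W_i$. K\"onig's lemma gives an infinite word $\mu$ with $\fac(\mu)\subseteq U$. If $u_i\in\fac(\mu)$, then $u_i$ survived step $i$, so only finitely many members of $W_{i-1}\supseteq\fac(\mu)$ avoid it.
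\end{proof}

\subsection{Ladders}
A \emph{ladder of height $m$} consists of distinct vertices $a_1,b_1,\ldots,a_m,b_m$ such that each of the two \emph{sides} $A:=\{a_1,\ldots,a_m\}$ and $B:=\{b_1,\ldots,b_m\}$ is a clique or an independent set, and either
\begin{itemize}
\item $a_i$ is adjacent to $b_j$ exactly when $i=j$ (a \emph{matching ladder}), or
\item $a_i$ is adjacent to $b_j$ exactly when $i\leq j$ (a \emph{half ladder}).
\end{itemize}
The two sides play the same role, since exchanging them and reversing the indices gives a ladder of the same kind. If $(a_i,b_i)_{i\leq m}$ is a half ladder of $G$, then $(b_i,a_{i+1})_{i<m}$ is a half ladder of $\overline G$, which we call its \emph{shift}.

The \emph{trace} of a vertex on a set $Y$ is the set of its neighbours in $Y$.

\begin{lemma}\label{lem:ladder}
For every $m$ there is $t\geq 2$ with the following property. If $X,Y$ are disjoint sets of vertices of a graph $G$ and the vertices of $X$ have at least $t$ different traces on $Y$, then $G$ or $\overline G$ has a ladder of height $m$ with $A\subseteq X$ and $B\subseteq Y$.
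\end{lemma}

\begin{proof}
By Ramsey's theorem there is $q$ such that every $16$-colouring of the pairs of a $q$-element set has a monochromatic subset of size $m+1$. Set $t:=2^q$ and let $X_1\subseteq X$ consist of $t$ vertices with different traces. For $i=1,\ldots,q$, choose $b_i\in Y$ separating two vertices of $X_i$. It cuts $X_i$ into neighbours and non-neighbours. Let $X_{i+1}$ be a largest of these two parts and choose $a_i$ in the other. The $a_i$ are distinct, and so are the $b_i$, because $b_i$ separates no two vertices of $X_{i+1}$. Moreover $e(a_i,b_i)\neq e(a_j,b_i)$ for $i<j$.

Keep $m+1$ indices, renumbered $1,\ldots,m+1$, on which each of $e(a_i,a_j)$, $e(b_i,b_j)$, $e(a_i,b_j)$ and $e(a_j,b_i)$ is constant for $i<j$. Passing to $\overline G$ if necessary, we may suppose that the last constant is $0$. Then $e(a_i,b_i)=1$ for $i\leq m$, and the first $m$ pairs form a ladder.
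\end{proof}

\section{Minimal prime ages of graphs}\label{sec:results}

\subsection{Six graphs and their ages}
Each graph in the following table consists of an infinite ladder $(a_i,b_i)_{i\geq1}$ and at most two \emph{extra} vertices, all of whose neighbours are listed.
\begin{center}
\begin{tabular}{c|l|l|l|l}
 & ladder & $A$ & $B$ & extra vertices\\ \hline
$\Gamma_1$ & matching & clique & clique & none\\
$\Gamma_2$ & matching & independent & clique & none\\
$\Gamma_3$ & matching & independent & independent & $c$ joined to $B$\\
$\Gamma_4$ & half & independent & independent & none\\
$\Gamma_5$ & half & independent & clique & $c$ joined to $A$\\
$\Gamma_6$ & half & independent & clique & $c$ joined to $B\cup\{d\}$; $d$ joined to $c$
\end{tabular}
\end{center}
We write $\Gamma_s(n)$ for the subgraph induced on the first $n$ pairs and the extra vertices. For $s=1,\ldots,5$ this is the line graph of $K_{2,n}$, the thin spider, the subdivided star, the half-graph and the graph $H'_{n,I}$ of \cite{ckos}. The graph $H^*_n$ of \cite{ckos} is $\Gamma_6(n)$ with $a_1$ deleted.

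Let $\mathcal L$ be the set of ages of $\Gamma_1,\ldots,\Gamma_6$ and of their complements; this is the set $\mathcal L$ of \cite{opz}. The shift embeds $\Gamma_5$ in $\overline{\Gamma_5}$, hence also $\overline{\Gamma_5}$ in $\Gamma_5$, so these two graphs have the same age.

\begin{theorem}\label{thm:L}
Every member of $\mathcal L$ is minimal prime.
\end{theorem}

\subsection{Graphs coded by words}
For an infinite word $\mu$, the graph $G_\mu$ has vertex set $\NN=\{0,1,\ldots\}$ and, for $i<j$,
\[
e(i,j):=\begin{cases}\mu_j&\text{if } i=j-1,\\ 1-\mu_j&\text{if } i<j-1.\end{cases}
\]
For a word $w$ of length $n$ the same rule defines $G_w$ on $\{0,\ldots,n\}$. (In \cite{opz} all indices are smaller by one.) Thus $j$ separates two smaller vertices exactly when one of them is $j-1$. Exchanging the two letters complements the graph. The finite intervals of $G_\mu$ induce the graphs $G_w$ with $w\in\fac(\mu)$, so $\age(G_\mu)$ consists of the graphs which embed in one of these. Likewise $G_u$ embeds in $G_w$ if $u$ is a factor of $w$.

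\begin{theorem}\label{thm:words}
If $\mu$ is uniformly recurrent, then $\age(G_\mu)$ is minimal prime.
\end{theorem}

\subsection{Unavoidable graphs}
A \emph{chain of length $n$} is a sequence $v_0,\ldots,v_n$ of distinct vertices such that, for $1\leq j<n$, the vertex $v_{j+1}$ separates $v_j$ from each of $v_0,\ldots,v_{j-1}$. It induces a copy of $G_w$, where $w_j:=e(v_{j-1},v_j)$. Initial segments of chains are chains. We will prove the theorem of Chudnovsky, Kim, Oum and Seymour in the following form.

\begin{theorem}\label{thm:unavoidable}
Let $n\geq3$. Every sufficiently large finite prime graph has a chain of length $n$, or embeds $\Gamma_s(n)$ or $\overline{\Gamma_s(n)}$ for some $s\in\{1,\ldots,6\}$.
\end{theorem}

\subsection{The characterization}

\begin{theorem}[Oudrar, Pouzet and Zaguia]\label{thm:main}
The minimal prime hereditary classes of finite graphs are exactly the members of $\mathcal L$ and the classes $\age(G_\mu)$ with $\mu$ uniformly recurrent.
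\end{theorem}

\begin{proof}
These classes are minimal prime by Theorems~\ref{thm:L} and~\ref{thm:words}. It suffices to show that every hereditary class $\mathcal C$ with infinitely many prime members includes one of them, for if $\mathcal C$ is minimal prime the inclusion is then an equality.

The set $W$ of finite words $w$ with $G_w\in\mathcal C$ is closed under factors. If it is infinite, Lemma~\ref{lem:word} gives a uniformly recurrent $\mu$ with $\age(G_\mu)\subseteq\mathcal C$. If it is finite, the chains in members of $\mathcal C$ have bounded length. By Theorem~\ref{thm:unavoidable}, for each large $n$ one of the twelve graphs $\Gamma_s(n)$, $\overline{\Gamma_s(n)}$ is in $\mathcal C$. The same choice occurs for infinitely many $n$, so $\mathcal C$ includes a member of $\mathcal L$.
\end{proof}

The following complement is also due to Oudrar, Pouzet and Zaguia.

\begin{theorem}\label{thm:distinct}
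\begin{enumerate}[$(1)$]
\item For uniformly recurrent words $\mu$ and $\nu$, we have $\age(G_\mu)=\age(G_\nu)$ if and only if $\fac(\mu)=\fac(\nu)$.
\item The set $\mathcal L$ has eleven members, and none of them is the age of a graph $G_\mu$.
\end{enumerate}
\end{theorem}

Sturmian words are uniformly recurrent, exist for every irrational slope in $(0,1)$, and have different sets of factors when their slopes differ \cite[Chapter 2]{lothaire}. Hence there are $2^{\aleph_0}$ minimal prime classes.

\section{Partition refinement: a proof of Theorem \ref{thm:unavoidable}}\label{sec:unavoidable}

Let $G$ be a finite prime graph with vertex set $V$, $|V|\geq3$, and let $r\in V$. Define partitions of $V$ as follows. Set $\mathcal P_0:=\{\{r\},V\setminus\{r\}\}$, and obtain $\mathcal P_{k+1}$ by splitting each class $X$ of $\mathcal P_k$ according to the traces of its vertices on $V\setminus X$. When nothing splits any more, every class is a module different from $V$. So the process ends with the partition into singletons.

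\begin{lemma}\label{lem:chain}
Let $x,y$ be distinct vertices of $V\setminus\{r\}$, and let $k\geq 1$ be least such that they lie in different classes of $\mathcal P_k$. There is a chain of length $k+1$ which begins with $x,y$ and ends with $r$.
\end{lemma}

\begin{proof}
For $0\leq j\leq k$ let $Y_j$ be the class of $x$ in $\mathcal P_{k-j}$, and set $Y_{k+1}:=V$. For $1\leq j\leq k$, the set $Y_{j-1}$ consists of the vertices of $Y_j$ which have the same neighbours as $x$ outside $Y_j$.

Set $v_0:=x\in Y_0$ and $v_1:=y\in Y_1\setminus Y_0$. Suppose that $v_j\in Y_j\setminus Y_{j-1}$ has been chosen, with $1\leq j\leq k$. Some vertex $v_{j+1}\notin Y_j$ separates $v_j$ from $x$, hence from every vertex of $Y_{j-1}$, and in particular from $v_0,\ldots,v_{j-1}$. No vertex outside $Y_{j+1}$ separates two vertices of $Y_j$, so $v_{j+1}\in Y_{j+1}\setminus Y_j$. The last vertex $v_{k+1}$ lies in $V\setminus Y_k=\{r\}$.
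\end{proof}

Fix $n\geq3$ and set $m:=(n+1)4^n+n$. One kind of ladder needs a separate treatment.

\begin{lemma}\label{lem:split}
Suppose that $G$ has no chain of length $n$ and has a half ladder of height $m$ with $A$ independent and $B$ a clique. Then $G$ embeds $\Gamma_5(n)$, $\Gamma_6(n)$ or $\overline{\Gamma_6(n)}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:chain}, with $r:=a_m$, gives a chain which begins with $a_1,b_1$ and ends with $a_m$. It has at most $n$ vertices, so it misses at least $(n+1)4^n$ of the pairs $\{a_i,b_i\}$. Among their indices there is a set $I$ of size $n+1$ such that, for each vertex $v$ of the chain, the \emph{type} $(e(v,a_i),e(v,b_i))$ does not depend on $i\in I$.

Since $1,m\notin I$, the vertices $a_1$ and $b_1$ have type $(0,1)$, whereas $a_m$ has type $(0,0)$. Let $v$ be the first vertex of the chain whose type is not $(0,1)$. It separates its two predecessors, so it has a neighbour $u$ and a non-neighbour $u'$, both of type $(0,1)$. Consider the ladder indexed by $I$. If $v$ has type $(1,0)$, adding $c:=v$ gives $\Gamma_5(n+1)$. If $v$ has type $(0,0)$, adding $c:=u$ and $d:=v$ gives $\Gamma_6(n+1)$. If $v$ has type $(1,1)$, adding $c:=u'$ and $d:=v$ to the shift of this ladder gives $\Gamma_6(n)$ in $\overline G$.
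\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unavoidable}]
Let $t$ be given by Lemma~\ref{lem:ladder} for $m$. Set $p_0:=2$ and $p_{k+1}:=p_kt^{p_k}$. Let $G$ be a finite prime graph with more than $p_n$ vertices and no chain of length $n$, and refine from any vertex $r$.

By Lemma~\ref{lem:chain}, the classes of $\mathcal P_n$ are singletons, so $|\mathcal P_n|>p_n$. Hence there is $k$ with $|\mathcal P_k|\leq p_k$ and $|\mathcal P_{k+1}|>p_{k+1}$, and some class $X$ of $\mathcal P_k$ splits into more than $t^{p_k}$ parts. The part containing a vertex is determined by its traces on the other classes of $\mathcal P_k$. So the vertices of $X$ have more than $t$ traces on one of these classes, say $Y$.

As $t\geq2$, neither $X$ nor $Y$ is $\{r\}$, so they lie in the same class of $\mathcal P_0$. Let $j<k$ be largest such that they lie in the same class $Z$ of $\mathcal P_j$. They are included in two different classes of $\mathcal P_{j+1}$. Therefore \emph{some vertex $z\notin Z$ separates every vertex of $X$ from every vertex of $Y$}.

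The statement is invariant under complementation, so by Lemma~\ref{lem:ladder} we may suppose that $G$ has a ladder of height $m$ with one side in $X$ and the other in $Y$.
\begin{itemize}
\item Suppose that it is a matching ladder. If both sides are cliques it is $\Gamma_1(m)$. If exactly one is, it is $\Gamma_2(m)$. If neither is, it forms $\Gamma_3(m)$ together with $z$.
\item Suppose that it is a half ladder. If neither side is a clique it is $\Gamma_4(m)$. If both are, its shift is $\Gamma_4(m-1)$ in $\overline G$. If exactly one is, Lemma~\ref{lem:split} applies.\qedhere
\end{itemize}
\end{proof}

\section{Minimality: proofs of Theorems \ref{thm:L} and \ref{thm:words}}\label{sec:minimal}

\subsection{Proof of Theorem \ref{thm:L}}
By $(*)$ and complementation, the theorem follows from the next two lemmas.

\begin{lemma}\label{lem:gamma-prime}
For $n\geq3$, each graph $\Gamma_s(n)$ is prime.
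\end{lemma}

\begin{proof}
Let $M$ be a module with at least two elements. Any two vertices on one side are separated by a vertex on the other. So $M$ meets both sides or contains an extra vertex.

Let $s=1$ and $a_i,b_j\in M$. Then $M$ contains $a_k$ and $b_k$ for every $k\notin\{i,j\}$. Repeating this with one such pair $a_k,b_k$ shows that $M$ contains everything.

For $s\geq2$ the graph is connected and we use Lemma~\ref{lem:support}. If $s\in\{2,3\}$, every vertex of $B$ is a support, and $M$ meets $B$ (for $s=3$, note that $b_j$ separates $c$ from $a_i$ when $j\neq i$). If $s=4$, the support $b_n$ is adjacent to all of $A$ and none of $B$, so it is in $M$. If $s\in\{5,6\}$, then $c$ separates the two sides, so $M$ contains an extra vertex. For $s=5$, the vertex $c$ is the only neighbour of $b_n$ in the complement, which is also connected. For $s=6$, both $c$ and $b_n$ are supports, and $d\in M$ implies $b_n\in M$ because $d$ is the only non-neighbour of $b_n$.
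\end{proof}

\begin{lemma}\label{lem:gamma-sub}
Let $H$ be a finite prime induced subgraph of $\Gamma_s$ with at least three vertices. Then $H$ contains the extra vertices. If $H$ has at least $2n+4$ vertices, it embeds $\Gamma_s(n)$.
\end{lemma}

\begin{proof}
Since $H$ is connected, it contains $c$ if $s=3$, and also if $s=6$ and it contains $d$. If $s=5$ and $H$ misses $c$, or $s=6$ and $H$ misses $d$, then the last vertex of $H$ in the order $c,a_1,b_1,a_2,b_2,\ldots$ is adjacent to all the others or to none, which is impossible. This proves the first assertion.

For the second, $H$ has at least $2n+2$ vertices in $A\cup B$. Two of them on the same side must be separated in $H$, and only a vertex on the other side can do this. For a matching ladder, it follows that on each side at most one vertex of $H$ has its partner outside $H$; so $H$ contains $n$ pairs $\{a_i,b_i\}$. For a half ladder, it follows that these vertices, listed in the order $a_1,b_1,a_2,b_2,\ldots$, alternate between $A$ and $B$; so $2n$ successive ones, starting in $A$, form a half ladder. In both cases, adding the extra vertices gives $\Gamma_s(n)$.
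\end{proof}

\subsection{Proof of Theorem \ref{thm:words}}
We need one sufficient and one necessary condition for primality. The first is a special case of \cite[Proposition 2.2]{ckos}, and the second appears in \cite[Section 7]{opz}.

\begin{lemma}\label{lem:gw}
\begin{enumerate}[$(1)$]
\item If $w$ has length $n\geq3$ and $w_1=w_n$, then $G_w$ is prime.
\item If a nonempty set $F$ induces a prime subgraph of $G_\mu$, then $F\setminus\{\min F\}$ is an interval.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ We may suppose that $w_1=w_n=1$. Every vertex other than $0$ then has a smaller neighbour, so each initial segment of $G_w$ is connected. Also, $n-1$ is the only neighbour of $n$. Let $M$ be a module with at least two elements. If $i<j<n$ and $i,j\in M$, then $j+1\in M$. So either $n-1\in M$, or $M=\{i,n\}$ with $i\leq n-2$. The latter is impossible, since $i$ has a neighbour in $\{0,\ldots,n-2\}$, which separates it from $n$. Now apply Lemma~\ref{lem:support}.

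$(2)$ Otherwise some $k\notin F$ has two elements of $F$ below it and one above it. The elements of $F$ below $k$ then form a module of the subgraph, a contradiction.
\end{proof}

Let $\mu$ be uniformly recurrent. Some letter occurs infinitely often in $\mu$, so by $(1)$ the class $\age(G_\mu)$ has infinitely many prime members. Any member $H$ of this class embeds in $G_u$ for some $u\in\fac(\mu)$, and there is $\ell$ such that $u$ occurs in every factor of length $\ell$. By $(2)$, a prime member with at least $\ell+2$ vertices embeds $G_w$ for such a factor $w$, hence embeds $H$. We conclude by $(*)$.\qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}
In \cite{ckos} the chain in Theorem~\ref{thm:unavoidable} is required to induce a prime graph. To recover this, take a chain $v_0,\ldots,v_{n+1}$. Deleting $v_0$ or $v_1$ gives two chains of length $n$ whose words differ exactly in the first letter, and Lemma~\ref{lem:gw}$(1)$ applies to one of them.
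\end{remark}

\section{A proof of Theorem \ref{thm:distinct}}\label{sec:distinct}

\subsection{Proof of $(1)$}
The age of $G_\mu$ depends only on $\fac(\mu)$. Conversely, suppose that $\age(G_\mu)=\age(G_\nu)$. The two constant words give a path and its complement, whose ages differ. So we may suppose that $\mu$ is not constant.

Take any $n$ so large that each letter occurs at least twice in $\mu_5\ldots\mu_n$. Let $x_0,\ldots,x_n$ be the images of $0,\ldots,n$ under an embedding of $G_{\mu_1\ldots\mu_n}$ in $G_\nu$, and let $x_p$ be the largest of these integers. Among them, $x_p$ has at most one neighbour or at most one non-neighbour. By the choice of $n$, this forces $p\geq4$.

Suppose that $j\geq3$ and $x_j=\max\{x_0,\ldots,x_j\}$. Since $x_j$ separates $x_{j-1}$ from both $x_0$ and $x_1$, we have $x_{j-1}=x_j-1$, and so $x_{j-1}=\max\{x_0,\ldots,x_{j-1}\}$. By downward induction from $j=p$, the integers $x_2<\dots<x_p$ are consecutive. Hence $\mu_3\ldots\mu_p\in\fac(\nu)$.

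If $p\leq n-2$, then $x_{p+1}$ and $x_{p+2}$ are smaller than $x_{p-2}$, so they have the same trace on $\{x_{p-1},x_p\}$. But $x_{p+1}$ separates $x_{p-1}$ from $x_p$ and $x_{p+2}$ does not. Thus $p\geq n-1$. Every factor of $\mu$ occurs in $\mu_3\ldots\mu_{n-1}$ for large $n$, so $\fac(\mu)\subseteq\fac(\nu)$. Equality follows from the uniform recurrence of $\nu$.\qed

\subsection{Proof of $(2)$}
Suppose that $G_\mu$ contains a copy of $\Gamma_s(4)$ or of its complement. One of the four pairs $\{a_i,b_i\}$ avoids the two smallest vertices and the largest vertex of the copy. Deleting this pair leaves a prime graph by Lemma~\ref{lem:gamma-prime}, contrary to Lemma~\ref{lem:gw}$(2)$. So $\age(G_\mu)\notin\mathcal L$.

Now sort the graphs by the number of their sides which are cliques and by the traces of one side on the other. We omit $\overline{\Gamma_5}$, which has the same age as $\Gamma_5$.
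\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
traces & no clique & one clique & two cliques\\ \hline
have at most one vertex & $\Gamma_3$ & $\Gamma_2$ & $\Gamma_1$\\
miss at most one vertex & $\overline{\Gamma_1}$ & $\overline{\Gamma_2}$ & $\overline{\Gamma_3}$\\
are nested & $\Gamma_4$ & $\Gamma_5,\ \Gamma_6,\ \overline{\Gamma_6}$ & $\overline{\Gamma_4}$
\end{tabular}
\end{center}
Suppose that two of them, $\Gamma$ and $\Gamma'$, have the same age, and embed a large number of pairs $\{a_i,b_i\}$ of $\Gamma$ in $\Gamma'$. For some three indices, the $a_i$ go to one side of $\Gamma'$ and the $b_i$ go to one side of $\Gamma'$. These sides differ, because there are both edges and non-edges between the two triples. Three pairs of $\Gamma$ determine its column and satisfy the condition of its row only. So $\Gamma$ and $\Gamma'$ lie in the same cell.

It remains to distinguish $\Gamma_5$, $\Gamma_6$ and $\overline{\Gamma_6}$. The first has the induced cycle $c\,a_1b_2a_2$. The other two have no induced $4$-cycle, each being the union of a clique and an independent set. In $\Gamma_6$, the vertex $a_2$ has no neighbour on the induced path $d\,c\,b_1a_1$. So $\overline{\Gamma_6}$ has an induced four-vertex path whose vertices have a common neighbour. There is none in $\Gamma_6$: such a path is prime, so it contains $c$ and $d$ by Lemma~\ref{lem:gamma-sub}, and $d$ has no neighbour except $c$.\qed

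\section{Conclusion}

The two kinds of minimal prime classes correspond to the two ways in which the refinement of a large prime graph can reach the discrete partition: through many rounds, which gives a chain, or through one large split, which gives a ladder. The argument also shows that every hereditary class of finite graphs with infinitely many prime members includes a minimal prime one. We have not revisited the further results of \cite{opz} on well-quasi-ordering, bounds, permutation graphs, posets and bichains. The refinement makes sense for arbitrary binary structures, and it may be of use for the question, raised in \cite{opz}, of describing their minimal prime classes.

\end{document}
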